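# A short proof of Gaussian fluctuations for the Schrödinger equation in a fast random magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Fukuizumi, Grotto and Luongo proved an averaging principle and a Gaussian fluctuation theorem for the Schrödinger equation with a fast Ornstein–Uhlenbeck magnetic potential. They also showed that an effective stochastic equation has the same limits. We derive all three theorems from one corrector identity, conservation of the $L^2$ norm, and the finite-dimensional martingale central limit theorem. The proof also gives more: for $L^2$ data, averaging holds in $C([0,T];L^2)$, and the fluctuations converge in $C([0,T];H^{-1})$ rather than weakly in $H^{-3}$.

## 1. Setting and results

Fix $d\ge2$, $T>0$ and $\psi_0\in L^2(\mathbb R^d;\mathbb C)$. Let $(\sigma_k)$ be a countable family of real divergence-free vector fields with
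$$\sum_k\|\sigma_k\|_{H^m}^2<\infty\qquad\text{for some }m>\tfrac d2+3 .$$
Let $W^k$ and $B^{kj}$ be independent real Brownian motions for a filtration satisfying the usual conditions. For $\tau\in(0,1)$, let $A=A^\tau$ be an adapted stationary solution of
$$dA=-\tau^{-1}A\,dt+\sqrt{2/\tau}\,\sum_k\sigma_k\,dW^k .$$
Thus $A_t$ has the law of $\sum_j\zeta_j\sigma_j$, with independent standard Gaussians $\zeta_j$. Put
$$V=\sum_k|\sigma_k|^2,\qquad \mathcal H=-\Delta+V,\qquad S_t=e^{-it\mathcal H},\qquad \bar\psi_t=S_t\psi_0,$$
$$L_k=\sqrt8\,\sigma_k\cdot\nabla,\qquad L_{kj}=-i\sqrt2\,\sigma_k\cdot\sigma_j .$$
Let $(L_\alpha,w^\alpha)$ run through all the pairs $(L_k,W^k)$ and $(L_{kj},B^{kj})$. The magnetic equation, the effective equation (in Itô form) and the fluctuation equation of [1] are
$$i\partial_t\psi^\tau=(-i\nabla-A)^2\psi^\tau,\qquad \psi^\tau_0=\psi_0,\tag{1}$$
$$d\Psi^\tau=\Big(-i\mathcal H+\frac\tau2\sum_\alpha L_\alpha^2\Big)\Psi^\tau dt+\sqrt\tau\sum_\alpha L_\alpha\Psi^\tau\,dw^\alpha,\qquad \Psi^\tau_0=\psi_0,\tag{2}$$
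$$d\xi=-i\mathcal H\xi\,dt+\sum_\alpha L_\alpha\bar\psi\,dw^\alpha,\qquad \xi_0=0.\tag{3}$$

A solution of (1) or (2) is an adapted process, weakly continuous in $L^2$, that satisfies the integrated equation against Schwartz functions, or equivalently in $H^{-2}$. Each equation has a unique solution. Almost surely, these solutions are continuous in $L^2$ and satisfy
$$\|\psi^\tau_t\|_{L^2}=\|\Psi^\tau_t\|_{L^2}=\|\psi_0\|_{L^2}\qquad\text{for all }t.\tag{4}$$
The appendix gives a short proof of these facts, so that we use no result of [1].

Write $\|\cdot\|_r$ for the norm of $H^r(\mathbb R^d)$. For a process $v$, put
$$\|v\|_{r,q}=\Big(\mathbb E\sup_{t\le T}\|v_t\|_r^q\Big)^{1/q}.$$
Constants $C$ never depend on $\tau$.

**Theorem.** *Let $1\le q<\infty$. The following hold, with all limits taken as $\tau\to0$.*

**(a) Averaging.** *For $u=\psi^\tau$ and for $u=\Psi^\tau$,*
$$\|u-\bar\psi\|_{0,q}\to0,\qquad \|u-\bar\psi\|_{r,q}\le C\tau^{-r/4}\quad(-2\le r\le0).$$

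**(b) Gaussian fluctuations.** *The process $\xi^\tau=\tau^{-1/2}(\psi^\tau-\bar\psi)$ converges in law to $\xi$ in $C([0,T];H^{-1})$.*

**(c) Effective equation.** *The process $\Xi^\tau=\tau^{-1/2}(\Psi^\tau-\bar\psi)$ satisfies*
$$\|\Xi^\tau-\xi\|_{-1,q}\to0,\qquad \|\Xi^\tau-\xi\|_{r,q}\le C\tau^{-(r+1)/4}\quad(-3\le r\le-1).$$

### Previous results

The best previous results, and the only previous proofs that I know of, are in [1]. That paper assumes $m>d/2+5$. Its three main theorems follow from the theorem above.

* **Averaging** [1, Theorem 2.12]. This gives $\psi^\tau\to\bar\psi$ in probability, uniformly in time, in the weak topology of $L^2$ and in weighted Sobolev spaces of negative order. Both topologies are weaker than the norm topology of $L^2$, so it follows from (a).

* **Gaussian fluctuations** [1, Theorem 2.14]. This gives $\xi^\tau\to\xi$ in law in $\bar Z_T=C([0,T];U')\cap C_w([0,T];H^{-3})$. Here $U'$ is a Hilbert space into which $H^{-5}$ embeds compactly, and $C_w$ carries the topology of weak convergence, uniformly in time. Since $C([0,T];H^{-1})$ embeds continuously in $\bar Z_T$, it follows from (b).

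* **Effective equation** [1, Theorem 2.15]. This gives the rate in (a) for $\Psi^\tau$, the rate in (c) for $-3\le r\le-2$, and the fluctuation rate $\tau^{-(3r+5)/4}$ for $-2\le r<-5/3$. Part (c) improves the last rate when $r>-2$ and extends its range.

The large deviation principle in [1, §5] is a separate result and is not considered here.

### What is new

The main contribution is the proof of (b). The proof in [1, §3.2] first bounds $\xi^\tau$ by a Kato–Ponce estimate and a Gronwall argument with random coefficients. It then proves tightness in a non-metrizable space, applies the Jakubowski–Skorokhod theorem, and proves uniqueness for the fluctuation equation at fixed $\tau$ in $H^{-3}$. Finally it identifies the limit by perturbed test functions, conditional moment computations and martingale representation.

We keep only the perturbed test function [1, Lemmas 3.2 and 3.11]. We apply it at the start, as an operator acting on $\psi^\tau$, and solve the resulting equation with the deterministic group $S_t$. Every error term then contains $\psi^\tau$, whose norm is conserved, and none contains $\xi^\tau$. Hence no a priori estimate on $\xi^\tau$ is needed. What remains is a martingale whose covariance is exactly that of the limit for every $\tau$. This reduces the limit theorem to finite dimensions.

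The general tools are classical. Correctors and martingale approximation go back to Kurtz [2] and Papanicolaou, Stroock and Varadhan [3]; see [4] for their use in fluctuations of slow–fast stochastic PDEs. The mild formulation is combined with an $L^2$ bound to treat white-in-time transport noise in [5, 6], and to treat (2) in [1, §4].

## 2. Preliminaries

**Norms.** The space $H^m$ is an algebra and embeds in $C_b^3$. So $0\le V\in C_b^3$, and $1+\mathcal H$ is an isomorphism $H^2\to L^2$ and $H^4\to H^2$. By interpolation and duality, we may use the equivalent norms
$$\|u\|_r=\|(1+\mathcal H)^{r/2}u\|_{L^2},\qquad |r|\le4 .$$
The group $S_t$ is unitary for each of them.

**First-order operators.** Let $\mathcal D$ be the real Hilbert space of operators $L=b\cdot\nabla-ic$, with $b,c\in H^m$ real and $\operatorname{div}b=0$. Its norm is given by $\|L\|_{\mathcal D}^2=\|b\|_{H^m}^2+\|c\|_{H^m}^2$. These operators are skew-symmetric, and $\sum_\alpha\|L_\alpha\|_{\mathcal D}^2<\infty$. The Leibniz rule gives
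$$[\mathcal H,L]=\mathcal HL-L\mathcal H=-2\sum_{l=1}^d(\partial_lb)\cdot\nabla\partial_l-(\Delta b-2i\nabla c)\cdot\nabla+i\Delta c-b\cdot\nabla V .$$
Multiplication by a $C_b^n$ function is bounded on $H^r$ for $|r|\le n$. Therefore
$$\|Lu\|_{r-1}\le C\|L\|_{\mathcal D}\|u\|_r\quad(-2\le r\le4),\qquad \|[\mathcal H,L]u\|_{-2}\le C\|L\|_{\mathcal D}\|u\|_0 .\tag{5}$$

**The Ornstein–Uhlenbeck process.** For every $p<\infty$,
$$\mathbb E\|A_t\|_{H^m}^p\le C,\qquad \mathbb E\sup_{t\le T}\|A_t\|_{H^m}^p\le C/\tau .\tag{6}$$
Indeed, the law of $(A_{\tau(n+s)})_{0\le s\le1}$ is a Gaussian measure on $C([0,1];H^m)$ that depends on neither $n$ nor $\tau$. It has all moments by Fernique's theorem, and $[0,T]$ is covered by $\lceil T/\tau\rceil$ intervals of length $\tau$.

We also use the standard decay of correlations. For real square-integrable functions $F_1,F_2$,
$$|\operatorname{Cov}(F_1(A_s),F_2(A_t))|\le e^{-|t-s|/\tau}\,\|F_1(A_s)\|_{L^2(\Omega)}\|F_2(A_t)\|_{L^2(\Omega)} .\tag{7}$$
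To see this, realize $(A_s,A_t)$ as $(\sum\zeta_j\sigma_j,\sum\zeta_j'\sigma_j)$, where the $(\zeta_j,\zeta_j')$ are independent pairs of jointly Gaussian standard variables with correlation $\kappa=e^{-|t-s|/\tau}$. Expand both functions in Hermite polynomials. The terms of degree $n\ge1$ contribute to the covariance with the factor $\kappa^n\le\kappa$, and Cauchy–Schwarz gives (7).

**Stochastic convolutions.** For a real divergence-free field $a\in H^m$, put
$$D_k(a)=L_k-i\sqrt2\,\sigma_k\cdot a,\qquad\text{so that}\qquad \sum_k\|D_k(a)\|_{\mathcal D}^2\le C(1+\|a\|_{H^m}^2).$$
For a continuous adapted process $v$, define
$$Y^\tau[v]_t=S_t\sum_k\int_0^tS_{-s}D_k(A_s)v_s\,dW^k_s,\qquad Y[v]_t=S_t\sum_\alpha\int_0^tS_{-s}L_\alpha v_s\,dw^\alpha_s .$$
The solution of (3) is $\xi=Y[\bar\psi]$. Let $Z$ be either $Y^\tau$ or $Y$, and let $-2\le r\le1$. Unitarity of $S_t$, the Burkholder–Davis–Gundy inequality and (5), followed by Hölder's inequality and (6), give
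$$\|Z[v]\|_{r-1,q}\le C\,\Big\|\Big(\int_0^T(1+\|A_s\|_{H^m}^2)\,ds\Big)^{1/2}\sup_{s\le T}\|v_s\|_r\Big\|_{L^q(\Omega)}\le C\|v\|_{r,2q}.\tag{8}$$

## 3. Proof of the theorem

By Jensen's inequality it suffices to treat $q\ge4$. In Lemmas 1 and 2, the pair $(u,Z)$ is either $(\psi^\tau,Y^\tau)$ or $(\Psi^\tau,Y)$, and $h=u-\bar\psi$.

### Step 1. The corrector identity

**Lemma 1.** *There is a decomposition*
$$\tau^{-1/2}h=Z[u]+\beta+\rho,\qquad \|\beta\|_{-1,q}\le C\tau^{1/4},\qquad\|\rho\|_{-2,q}\le C\tau^{1/2}.\tag{9}$$
*For $u=\Psi^\tau$ one can take $\beta=0$.*

*Proof.* For $u=\Psi^\tau$, this is Duhamel's formula for (2), with
$$\rho_t=\frac{\sqrt\tau}2\sum_\alpha\int_0^tS_{t-s}L_\alpha^2u_s\,ds .$$
The bound follows from (4) and (5).

Now let $u=\psi^\tau$. Define the $\mathcal D$-valued processes
$$K=2A\cdot\nabla-i(|A|^2-V),\qquad G=2A\cdot\nabla-\tfrac i2(|A|^2-V).$$
Both have norm at most $C(1+\|A\|_{H^m}^2)$. Equation (1) reads $\partial_tu=(-i\mathcal H+K)u$. Itô's formula gives
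$$d|A|^2=-\frac2\tau(|A|^2-V)\,dt+2\sqrt{2/\tau}\,\sum_k\sigma_k\cdot A\,dW^k,$$
and hence
$$\tau\,dG=-K\,dt+\sqrt\tau\sum_kD_k(A)\,dW^k .$$

Set $\chi=u+\tau Gu$, a continuous process in $H^{-1}$. The paths of $u$ are $C^1$ in $H^{-2}$, and $(L,u)\mapsto Lu$ is a bounded bilinear map $\mathcal D\times H^{-2}\to H^{-3}$. So the product rule applies to $Gu$ in $H^{-3}$, with no bracket term. The two terms $\pm Ku\,dt$ cancel, and we obtain
$$\begin{aligned}d\chi&=-i\mathcal Hu\,dt+\tau G(-i\mathcal H+K)u\,dt+\sqrt\tau\sum_kD_k(A)u\,dW^k\\&=-i\mathcal H\chi\,dt+\tau\big(i[\mathcal H,G]+GK\big)u\,dt+\sqrt\tau\sum_kD_k(A)u\,dW^k .\end{aligned}$$
Duhamel's formula for $\chi$ is the identity in (9), with
$$\beta_t=\sqrt\tau\,(S_tG_0\psi_0-G_tu_t),\qquad \rho_t=\sqrt\tau\int_0^tS_{t-s}\big(i[\mathcal H,G_s]+G_sK_s\big)u_s\,ds .$$
By (4) and (5),
$$\|\beta_t\|_{-1}\le C\sqrt\tau\,\sup_{s\le T}(1+\|A_s\|_{H^m}^2),\qquad \|\rho_t\|_{-2}\le C\sqrt\tau\int_0^T(1+\|A_s\|_{H^m}^4)\,ds .$$
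Now (6) gives $\|\beta\|_{-1,q}\le C\tau^{1/2-1/q}\le C\tau^{1/4}$ and $\|\rho\|_{-2,q}\le C\tau^{1/2}$. ∎

### Step 2. Replacing the solution by its average

**Lemma 2.** *We have $\|h\|_{-2,q}\le C\tau^{1/2}$ and $\|h\|_{0,q}\to0$. Moreover, the error*
$$\eta=\tau^{-1/2}h-Z[\bar\psi]=Z[h]+\beta+\rho\tag{10}$$
*satisfies $\|\eta\|_{-1,q}\le C$ and $\|\eta\|_{-1,q}\to0$.*

*Proof.* By (4) and (8), $\|Z[u]\|_{-1,q}\le C$. So (9) gives the first claim.

Take $\phi\in H^2$, and put $\bar\phi_t=S_t\phi$ and $\delta=\|\psi_0-\phi\|_0$. The constants below do not depend on $\phi$. Since $\|u_t\|_0=\|\bar\psi_t\|_0$,
$$\|h_t\|_0^2=-2\operatorname{Re}\langle h_t,\bar\psi_t\rangle\le2\|h_t\|_{-2}\|\phi\|_2+4\|\psi_0\|_0\,\delta .$$
Take the supremum in $t$ and the $L^{q/2}(\Omega)$ norm. Letting $\tau\to0$ and then $\delta\to0$ gives $\|h\|_{0,q}\to0$ for every $q$.

By (8) and (9), $\|Z[h]+\beta\|_{-1,q}$ is therefore bounded and tends to $0$. In particular $\|\eta\|_{-2,q}\to0$, which is already enough for the fluctuation theorem of [1].

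To reach $H^{-1}$, it remains to estimate $\rho$ in that norm. By (9), $\rho=f+g$, where
$$f=\tau^{-1/2}h-Z[\bar\phi],\qquad g=-Z[u-\bar\phi]-\beta .$$
Taking the $H^{-1}$ inner product with $\rho_t$ gives
$$\|\rho_t\|_{-1}^2\le\|\rho_t\|_{-2}\|f_t\|_0+\|\rho_t\|_{-1}\|g_t\|_{-1},$$
and so $\|\rho_t\|_{-1}^2\le2\|\rho_t\|_{-2}\|f_t\|_0+\|g_t\|_{-1}^2$. Apply (8) with $r=1$ to $Z[\bar\phi]$ and with $r=0$ to $Z[u-\bar\phi]$. This yields
$$\begin{aligned}\|\rho\|_{-1,q}^2&\le2\|\rho\|_{-2,q}\|f\|_{0,q}+\|g\|_{-1,q}^2\\&\le C\big(\|h\|_{0,q}+\tau^{1/2}\|\phi\|_1\big)+C\big(\|h\|_{0,2q}+\delta+\tau^{1/4}\big)^2 .\end{aligned}$$
The choice $\phi=0$ shows that $\|\rho\|_{-1,q}$ is bounded. Letting $\tau\to0$ and then $\delta\to0$ shows that it tends to $0$. ∎

### Step 3. The Gaussian limit

We use the following case of the classical martingale central limit theorem [7, Chapter 7, Theorem 1.4].

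> Let $N^\tau$ and $N$ be continuous $\mathbb R^n$-valued martingales on $[0,T]$ starting at $0$. Suppose that the matrix bracket $\langle N\rangle$ is deterministic and that $\langle N^\tau\rangle_t\to\langle N\rangle_t$ in probability for each $t$. Then $N^\tau\to N$ in law in $C([0,T];\mathbb R^n)$.

**Lemma 3.** *The process $Y^\tau[\bar\psi]$ converges in law to $\xi$ in $C([0,T];H^{-1})$.*

*Proof.* The map $(x_t)\mapsto(S_tx_t)$ is an isometry of $C([0,T];H^{-1})$. So it suffices to show that the martingales $M^\tau_t=S_{-t}Y^\tau[\bar\psi]_t$ converge in law to $M_t=S_{-t}\xi_t$.

Fix an orthonormal basis of $H^{-1}$, regarded as a real Hilbert space. Let $P_n$ be the orthogonal projection onto the span of its first $n$ vectors, identified with $\mathbb R^n$. Then
$$\langle P_nM^\tau\rangle_t=\int_0^t\Gamma(s,A_s)\,ds,\qquad \Gamma(s,a)=\sum_k\big(P_nS_{-s}D_k(a)\bar\psi_s\big)^{\otimes2},$$
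$$\langle P_nM\rangle_t=\int_0^t\gamma(s)\,ds,\qquad \gamma(s)=\sum_\alpha\big(P_nS_{-s}L_\alpha\bar\psi_s\big)^{\otimes2}.$$
We have $D_k(\sum_j\zeta_j\sigma_j)=L_k+\sum_j\zeta_jL_{kj}$, and the constant $1$ and the $\zeta_j$ are orthonormal in $L^2(\Omega)$. Hence
$$\mathbb E\,\Gamma(s,A_s)=\gamma(s)\qquad\text{for every }\tau .\tag{11}$$
Also $|\Gamma(s,a)|\le C(1+\|a\|_{H^m}^2)$. So (6), (7) and (11) give
$$\mathbb E\big|\langle P_nM^\tau\rangle_t-\langle P_nM\rangle_t\big|^2\le C\int_0^t\!\!\int_0^te^{-|s-s'|/\tau}\,ds\,ds'\le C\tau .$$
By the martingale central limit theorem, $P_nM^\tau\to P_nM$ in law for each $n$.

Identity (11) also shows that each coordinate of $M^\tau_T$ has the same second moment as the corresponding coordinate of $M_T$. Doob's inequality therefore gives
$$\|(1-P_n)M^\tau\|_{-1,2}\le2\varepsilon_n,\qquad \varepsilon_n^2:=\mathbb E\|(1-P_n)M_T\|_{-1}^2,$$
and the same bound holds for $M$. Thus, for every bounded $1$-Lipschitz function $\Phi$ on $C([0,T];H^{-1})$,
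$$\limsup_{\tau\to0}|\mathbb E\Phi(M^\tau)-\mathbb E\Phi(M)|\le4\varepsilon_n .$$
Finally $\varepsilon_n\to0$ as $n\to\infty$, because $\mathbb E\|M_T\|_{-1}^2<\infty$ by (8). ∎

### Conclusion

**(a)** Lemma 2 gives the limit and the case $r=-2$. The case $r=0$ follows from (4). The other cases follow by Sobolev interpolation and Hölder's inequality.

**(b)** By Lemma 2, $\xi^\tau-Y^\tau[\bar\psi]\to0$ in probability in $C([0,T];H^{-1})$. Now apply Lemma 3.

**(c)** For $u=\Psi^\tau$, identity (10) reads $\Xi^\tau-\xi=\eta=Y[h]+\rho$. Lemma 2 gives the limit and the case $r=-1$. By (8), (9) and Lemma 2,
$$\|\eta\|_{-3,q}\le C\|h\|_{-2,2q}+\|\rho\|_{-2,q}\le C\tau^{1/2},$$
which is the case $r=-3$. Interpolation gives the rest. ∎

## Appendix. Well-posedness and conservation of the norm

This appendix replaces [1, Propositions 2.7 and 2.8]. It uses the commutator method of Friedrichs and DiPerna–Lions, with a resolvent as the mollifier.

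After rescaling the $L_\alpha$, equations (1) and (2) are both of the form
$$du=\Big(-i\mathcal H+K_t+\frac12\sum_\alpha L_\alpha^2\Big)u\,dt+\sum_\alpha L_\alpha u\,dw^\alpha,\qquad u_0=\psi_0 .\tag{12}$$
Here $K$ is a continuous adapted $\mathcal D$-valued process with $\mathbb E\sup_t\|K_t\|_{\mathcal D}^2<\infty$, and $\sum_\alpha\|L_\alpha\|_{\mathcal D}^2<\infty$. For (1) all the $L_\alpha$ vanish, and for (2) the process $K$ vanishes.

Let $J=(1+\epsilon\mathcal H)^{-1}$ with $0<\epsilon\le1$. By the spectral theorem, $J$ is a contraction on each $H^r$, $|r|\le4$, and tends strongly to the identity as $\epsilon\to0$. Likewise, $\epsilon J:L^2\to H^2$ is a contraction and tends strongly to $0$.

**Conservation and uniqueness.** Fix $L\in\mathcal D$ and write $X'=[X,L]$. By the Leibniz rule, $\mathcal H'$ and $\mathcal H''$ are differential operators of order at most two. Their coefficients involve at most three derivatives of $b$, $c$ and $V$, so they are bounded by $C\|L\|_{\mathcal D}$ and $C\|L\|_{\mathcal D}^2$ respectively. On $H^2$ we have
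$$J'=-J\mathcal H'(\epsilon J),\qquad J''=-J\mathcal H''(\epsilon J)+2J\mathcal H'(\epsilon J)\mathcal H'(\epsilon J).$$
Hence $J'$ and $J''$ extend to operators on $L^2$ that tend strongly to $0$, with norms at most $C\|L\|_{\mathcal D}$ and $C\|L\|_{\mathcal D}^2$ uniformly in $\epsilon$. The same is then true of
$$(J^2)'=J'J+JJ',\qquad (J^2)''=J''J+2(J')^2+JJ''.$$

If $u$ solves (12), then $Ju$ is an Itô process in $L^2$. Itô's formula and skew-symmetry give
$$\begin{aligned}\|Ju_t\|_0^2-\|J\psi_0\|_0^2&=\int_0^t\Big\langle\Big([J^2,K_s]+\frac12\sum_\alpha[[J^2,L_\alpha],L_\alpha]\Big)u_s,u_s\Big\rangle ds\\&\quad+\sum_\alpha\int_0^t\langle[J^2,L_\alpha]u_s,u_s\rangle\,dw^\alpha_s .\end{aligned}$$
Weakly continuous paths are bounded in $L^2$. By dominated convergence, the total variation of the first term on the right and the bracket of the second tend to $0$ almost surely as $\epsilon\to0$. So the right side tends to $0$ uniformly in $t$, in probability.

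It follows that almost surely $\|u_t\|_0=\|\psi_0\|_0$ for all $t$. Together with weak continuity, this gives continuity in $L^2$. Applied to the difference of two solutions, it gives uniqueness.

**Existence.** In (12), replace $\mathcal H$, $K_t$ and $L_\alpha$ by the bounded operators $J\mathcal HJ$, $JK_tJ$ and $JL_\alpha J$. The resulting linear equation in $L^2$ has a solution $u^\epsilon$, and $\|u^\epsilon_t\|_0=\|\psi_0\|_0$ by Itô's formula. Along a sequence $\epsilon\to0$, the $u^\epsilon$ converge weakly in $L^2(\Omega\times[0,T];L^2)$ to a progressively measurable $u$, with $\|u_t\|_0\le\|\psi_0\|_0$ almost everywhere.

Test the equation against $\phi\in H^2$ and move all operators onto $\phi$. The resulting functions converge strongly in $L^2$, with domination supplied by (5). The Lebesgue and Itô integrals are bounded linear maps, hence weakly continuous. So $u$ satisfies the integrated form of (12) in $H^{-2}$ for almost every $(\omega,t)$.

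The right side of that identity defines an adapted version of $u$ that is continuous in $H^{-2}$ and bounded in $L^2$. This version is weakly continuous in $L^2$, and so it is a solution. ∎
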